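\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\M}{\mathbf M}

\begin{document}
\title[Joint universality with infinitely many parameters]{Joint universality and generalized strong recurrence with infinitely many parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that infinitely many shifts $\zeta(s+id_k\tau)$, with one common $\tau$, approximate prescribed non-vanishing analytic functions $f_k$ from a compact family, uniformly in $k$, whenever the numbers $|d_k|$ are separated and $\log\log|d_k|/\log k\to\infty$. No arithmetic condition on the real parameters $d_k$ is needed, and the growth condition is best possible, even for integers. The same conclusion holds if $|d_{k+1}/d_k|\to\infty$, and it fails unless $|d_k|^{1/k}\to\infty$.
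\end{abstract}

\maketitle

\section{Introduction}

Voronin \cite{V} proved in 1975 that vertical shifts of the Riemann zeta function approximate non-vanishing analytic functions in the strip $D=\{s:\frac12<\Re s<1\}$. By a theorem of Bagchi \cite{B}, they approximate $\zeta(s)$ itself with positive lower density exactly when the Riemann Hypothesis is true. This led Nakamura \cite{N} to ask when $\zeta(s+i\tau)$ and $\zeta(s+id\tau)$ approximate each other, a property known as \emph{generalized strong recurrence}. He obtained it for algebraic irrational $d$ by showing that the two shifts are jointly universal.

Pa\'nkowski extended joint universality to all irrational $d$ in \cite{P09}, and in \cite{P16} to the pairs $\zeta(s+ia\tau)$, $\zeta(s+ib\tau)$ with non-zero integers $a\ne\pm b$. For more than two rational parameters he treated approximation at one point in \cite{P22}. According to \cite{P26}, Mishou has announced joint universality for distinct positive integers. The strongest result we know of is the following one from \cite{P26}. Throughout, $K\subset D$ is compact with connected complement, and $A(K)$ is the Banach space of functions continuous on $K$ and analytic in its interior.

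\begin{thm}[Pa\'nkowski]\label{th:A}
Let $d_1,\dots,d_n$ be real with $0<|d_1|<\dots<|d_n|$, and let $f_1,\dots,f_n\in A(K)$ have no zeros. Then, for every $\eps>0$, the set
\begin{equation}\label{eq:E}
E=\Big\{\tau\in\mathbb R:\ \sup_k\max_{s\in K}|\zeta(s+id_k\tau)-f_k(s)|<\eps\Big\}
\end{equation}
has positive lower density in $[0,\infty)$.
\end{thm}

In this paper we show that a single $\tau$ can serve infinitely many parameters. This does not follow from Theorem \ref{th:A}, whose proof fixes $n$ and lets $\tau\to\infty$ in order to use Kronecker's theorem. The least positive element of $E$ may tend to infinity with $n$, and we shall see that for $d_k=2^k$ and suitable $f_k$ it does.

Let $(d_k)$ be a finite or infinite real sequence with $0<|d_1|<|d_2|<\cdots$. We call it \emph{separated} if $\inf_k(|d_{k+1}|-|d_k|)>0$. We call $(f_k)$ \emph{admissible} if it lies in a compact subset of $A(K)$ whose members have no zeros on $K$. For instance, the $f_k$ may be drawn in any order from a finite list of non-vanishing functions. We say that $(d_k)$ is \emph{jointly universal} if, for every $K$, every admissible $(f_k)$ and all $\eps,h>0$, the set \eqref{eq:E} satisfies
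\begin{equation}\label{eq:JU}
\liminf_{T\to\infty}\frac1T\operatorname{meas}\{\tau\in[0,T]:\operatorname{dist}(\tau,E)<h\}>0.
\end{equation}
For finite sequences this is equivalent to the conclusion of Theorem \ref{th:A}. For unbounded ones $E$ always has measure zero, so the neighbourhood cannot be dispensed with (see Remark \ref{rem:def}).

\begin{theorem}\label{th:main}
A separated sequence $(d_k)$ is jointly universal if it is finite or if
\begin{equation}\label{eq:growth}
\lim_{k\to\infty}\frac{\log\log|d_k|}{\log k}=\infty.
\end{equation}
\end{theorem}

The parameters may satisfy arbitrary linear relations and may form arbitrarily large clusters. For example, one can take all the integers $j2^{2^m}$ and $2^{2^m}+j$ with $1\le j\le m$. If there are no clusters, much slower growth is enough.

\begin{theorem}\label{th:ratio}
If $|d_{k+1}/d_k|\to\infty$, then $(d_k)$ is jointly universal.
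\end{theorem}

Neither rate of growth can be improved.

\begin{theorem}\label{th:neg}
\begin{enumerate}[(i)]
\item Let $(d_k)$ be infinite. If it is not separated, or if $|d_k|^{1/k}$ does not tend to infinity, then $E=\emptyset$ for some $K$, some admissible $(f_k)$ and some $\eps>0$.
\item Let $\omega_k\ge3$ be non-decreasing with $\liminf\log\log\omega_k/\log k<\infty$. Then the same conclusion holds for some increasing sequence of integers $d_k\ge\omega_k$.
\end{enumerate}
\end{theorem}

Together these theorems give two exact thresholds.

\begin{cor}\label{cor}
Let $\omega_k\ge3$ be non-decreasing.
\begin{enumerate}[(i)]
\item Every separated sequence with $|d_k|\ge\omega_k$ is jointly universal if and only if $\log\log\omega_k/\log k\to\infty$.
\item Some infinite sequence with $|d_k|\le\omega_k$ for all large $k$ is jointly universal if and only if $(\log\omega_k)/k\to\infty$.
\item If $|d_{k+1}/d_k|$ has a limit in $[1,\infty]$, then $(d_k)$ is jointly universal if and only if the limit is infinite.
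\end{enumerate}
\end{cor}

For the existence part of (ii), take $d_k=u_1\cdots u_k$ with $u_k=\max(2,\lfloor\inf_{j\ge k}\omega_j^{1/j}\rfloor)$. The other assertions are immediate. Choosing all $f_k$ equal, we obtain generalized strong recurrence for the sequences of Theorems \ref{th:main} and \ref{th:ratio}. For instance, there are arbitrarily large $\tau$ such that all the functions $\zeta(s+ik!\,\tau)$, $k\ge1$, are within $\eps$ of each other on $K$. Between the two thresholds of Corollary \ref{cor} both behaviours occur, and we do not characterize the jointly universal sequences in that range.

Kronecker's theorem is unavailable here, because $\tau$ has to be chosen in shorter and shorter intervals. We use Riesz products on dissociated sets instead, a classical tool from the theory of Sidon sets. The use of transcendence theory to limit relations among the numbers $d_k\log p$ comes from \cite{N,P09,P26}. We need to count approximate relations, and do so by Schneider's method in several variables, as developed by Waldschmidt \cite{W81}. The induction proving Theorem \ref{th:ratio} is modelled on an argument of Peres and Schlag \cite{PS} for lacunary sequences.

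\section{Auxiliary results}

We write $|J|$ for the measure of $J\subset\mathbb R$ and $e(x)=e^{2\pi ix}$. The letters $p,q$ denote primes. Fix $K$, $(f_k)$ and $\eps$. Choose closed rectangles
\[
\cR\subset\cR'=\{s:\sigma_1\le\Re s\le\sigma_2,\ |\Im s|\le H\}\subset D,
\]
symmetric about the real axis, with $K$ in the interior of $\cR$ and $\cR$ in the interior of $\cR'$. Put $\|F\|=\max_{s\in\cR}|F(s)|$. For $F$ analytic on $\cR'$ we have
\begin{equation}\label{eq:Berg}
\|F\|^2\ll\iint_{\cR'}|F|^2.
\end{equation}

A non-vanishing element of $A(K)$ has a logarithm in $A(K)$. By Mergelyan's theorem, the formula $s=\lim_{h\to0}(1-e^{-hs})/h$ and compactness, we can find $g_k$ with $\max_K|f_k-e^{g_k}|<\eps/3$, where each $g_k$ is a linear combination of functions $e^{-xs}$, $0\le x\le1$, and only finitely many different $g_k$ occur. Let
\[
G_k=\{t\in\mathbb R:\|\zeta(s+it)-e^{g_k(s)}\|\le\eps/4\}.
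\]
By uniform continuity of the $e^{g_k}$, there is $\rho\in(0,1)$ such that $E$ contains
\[
E_0=\{\tau:\operatorname{dist}(d_k\tau,G_k)\le\rho\text{ for all }k\}.
\]
To prove \eqref{eq:JU} it is enough to show that, for all large integers $T$, the set $E_0$ meets $\gg T$ intervals $[v,v+1]$ with integers $T-1\le v\le2T$. Replacing $g_k(s)$ by $\overline{g_k(\bar s)}$ replaces $G_k$ by $-G_k$, so we assume from now on that all $d_k$ are positive.

\begin{remark}\label{rem:def}
For $n$ parameters, \eqref{eq:JU} applied to $\cR$, $(e^{g_k})$, $\eps/4$ and $h=\rho/d_n$ shows that $E_0$ itself has positive lower density. Hence Theorem \ref{th:main} contains Theorem \ref{th:A}. Suppose instead that $d_k\to\infty$, and fix $s_0\in K$. By the Bohr--Jessen theorem \cite{BJ}, the inequality $|\zeta(s_0+it)|>\sup_k|f_k(s_0)|+\eps$ holds on a set of $t$ with a natural density $\theta>0$. Letting $k\to\infty$ gives $|I\setminus E|\ge\theta|I|$ for every interval $I$, so $|E|=0$.
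\end{remark}

We use the mean value theorem for Dirichlet polynomials of length $N$ on an interval $I$, with the bound $O((|I|+N)\sum|a_m|^2)$, and its version for $1$-spaced points, which has an extra factor $\log2N$. We also use that $[x,x+h]$ contains $\gg h/\log x$ primes if $x$ is large and $x^{2/3}\le h\le x$. For these facts see \cite[Chapters 9 and 10]{IK}. Put
\[
\cL_Z(s)=\sum_{p^r\le Z}\frac1{rp^{rs}}.
\]

\begin{thm}\label{th:GS}
Fix $\frac12<\sigma_0<\sigma'<1$. Let $Z\ge3$ and $t\ge Z+3$, and suppose that $\zeta$ has no zero with real part $>\sigma_0$ and ordinate within $Z+2$ of $t$. Then, for $\sigma'\le\sigma\le1$,
\[
\log\zeta(\sigma+it)=\cL_Z(\sigma+it)+O(Z^{\sigma_0-\sigma}\log^2Z\log t).
\]
Moreover, the number of zeros with real part $>\sigma_0$ and ordinate in $[0,U]$ is $O(U^{3(1-\sigma_0)/(2-\sigma_0)}\log^5U)$.
\end{thm}
\begin{proof}
See \cite[Lemma 1]{GS} and, for Ingham's estimate, \cite[Theorem 9.19(B)]{T}.
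\end{proof}

Fix $\delta_0>0$ so small that $t\in G_k$ whenever, for some $Y$, both
\begin{align}
\|\cL_Y(s+it)-g_k(s)\|&\le\delta_0,\label{eq:head}\\
\|\zeta(s+it)\exp(-\cL_Y(s+it))-1\|&\le\delta_0.\label{eq:tail}
\end{align}

\begin{lemma}\label{lem:tail}
If $Y$ is large and $\log U\ge Y$, then \eqref{eq:tail} fails on a subset of $[U,2U]$ of measure at most $U\exp(-Y^{\sigma_1-1/2})$.
\end{lemma}
\begin{proof}
Take $\frac12<\sigma_0<\sigma_1$ and $Z=(\log U)^{2/(\sigma_1-\sigma_0)}$. By Theorem \ref{th:GS}, we have $\|\log\zeta(s+it)-\cL_Z(s+it)\|=o(1)$ outside a set of measure $O(U^{1-c})$ with $c>0$. The higher prime powers exceeding $Y$ contribute $o(1)$ as $Y\to\infty$. For $r=\lceil Y^{\sigma_1-1/2}\rceil$ we have $Z^r\le U$, so \eqref{eq:Berg} and the mean value theorem give
\[
\frac1U\int_U^{2U}\Big\|\sum_{Y<p\le Z}p^{-s-it}\Big\|^{2r}dt\ll r!\Big(\sum_{p>Y}p^{-2\sigma_1}\Big)^r\le(CY^{1/2-\sigma_1})^r.
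\]
Markov's inequality finishes the proof.
\end{proof}

To count approximate relations we need a zero estimate.

\begin{thm}[Philippon]\label{th:Ph}
Let $\Sigma$ be a finite subset of $(\mathbb C^*)^\ell$ containing the identity. If a non-zero polynomial of degree at most $N$ in each variable vanishes at all products of $\ell$ elements of $\Sigma$, then $\Sigma$ lies in $O_\ell(N^\ell)$ cosets of a proper algebraic subgroup.
\end{thm}
\begin{proof}
See \cite{Ph} or \cite[Theorem 5.1]{W}.
\end{proof}

\begin{lemma}\label{lem:count}
Fix $\ell\ge1$ and let $Y$ be large in terms of $\ell$. Let $\Delta>0$ and let $\lambda,b_1,\dots,b_\ell$ be real with all $|b_j|\ge\Delta e^Y$. Then at most $(\log Y)^{C(\ell)}$ tuples of distinct primes $p_1,\dots,p_\ell\le Y$ satisfy
\[
|b_1\log p_1+\dots+b_\ell\log p_\ell-\lambda|\le\Delta.
\]
\end{lemma}
\begin{proof}
For $\ell=1$ there is at most one solution. Let $\ell\ge2$, and let $x^{(1)},\dots,x^{(M)}\in\mathbb N^\ell$ be a maximal family of solutions no two of which share a prime. Every solution contains one of these $\ell M$ primes. Fixing that prime and its position leaves a problem with $\ell-1$ unknowns. By induction it therefore suffices to bound $M$ by a power of $\log Y$.

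We take products, logarithms and exponentials coordinatewise. Let $v_1,\dots,v_{\ell-1}$ be an orthonormal basis of the real hyperplane orthogonal to $(b_j)$, and put
\[
z(w)=\ell\log x^{(1)}+\ell^2(\log Y)\sum_{j<\ell}w_jv_j.
\]
If $x$ is a product of $\ell$ solutions, then $\log x$ is within $2\ell e^{-Y}$ of some $z(w)$ with $w\in[-1,1]^{\ell-1}$.

Let $N=\lceil(\log Y)^\ell\rceil$ and $R=\lceil CN\log Y\rceil$, with $C$ large in terms of $\ell$. Consider polynomials $F$ of degree at most $N$ in each variable, with integer coefficients of modulus at most $e^R$. They satisfy $|F(e^{z(w)})|\le e^{2R}$ on the complex polydisc $|w_j|\le e^3$. Hence the terms of degree $\ge R$ in the Taylor series in $w$ contribute $o(1)$ on $[-1,1]^{\ell-1}$. The remaining coefficients, at most $R^{\ell-1}$ in number, are real, linear in $F$, and bounded by $e^{2R}$. Their range is covered by $\exp(4R^\ell)$ boxes of side $e^{-R}$. At least $\exp(RN^\ell)$ of the polynomials have non-negative coefficients, and $N^\ell>4R^{\ell-1}$. Subtracting two that fall in the same box gives $F\ne0$ with $F(e^{z(w)})=o(1)$ on $[-1,1]^{\ell-1}$.

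For a product $x$ as above we get $F(x)=o(1)+O(e^{3R-Y})=o(1)$. Since $F(x)$ is an integer, it is zero. After rescaling the variables, Theorem \ref{th:Ph} applies to the points $x^{(j)}/x^{(1)}$. For $j\ne k$ the coordinates of $x^{(j)}/x^{(k)}$ are multiplicatively independent, so this quotient lies in no proper algebraic subgroup. Thus $M\ll N^\ell$.
\end{proof}

\section{Denseness lemma}\label{sec:dense}

Our denseness lemma (Lemma \ref{lem:dense}) has two features beyond the classical one. It uses only specially selected primes, and it prescribes a Dirichlet polynomial on several translates of $\cR'$ at once. We start with a continuous version. Fix $\kappa>0$ with $\beta:=1-5\kappa>\sigma_2$, so that $\kappa<1/10$.

\begin{lemma}\label{lem:Lap}
There are an integer $C_0$ and $H_1>0$ with the following property. For every large integer $L$ there is a continuous $\phi$, supported in $[L,(C_0-1)L]$, such that $|\phi(x)|\le e^{\beta x}$ and $\Phi(s)=\int\phi(x)e^{-sx}dx$ satisfies
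\[
|\Phi(s)-1|\le e^{-L},\qquad|\Phi(s+it)|\le e^{-L}\qquad(s\in\cR',\ |t|\ge H_1).
\]
\end{lemma}
\begin{proof}
Consider the Laplace transforms $u$ of continuous functions $\psi$ with compact support in $(1,\infty)$ and $\int|\psi(x)|e^{-\beta x}dx\le1/100$. We claim that they approximate $1$ uniformly on $\cR'$. Otherwise the Hahn--Banach theorem gives a complex measure $\mu$ on $\cR'$ with $\mu(\cR')\ne0$ and $\hat\mu(x):=\int e^{-sx}d\mu(s)\ll e^{-\beta x}$ for $x\ge0$. The identity
\[
\int\frac{d\mu(s)}{s-z}=\int_0^\infty\hat\mu(x)e^{zx}dx\qquad(\Re z<\sigma_1)
\]
then continues the left side from $\mathbb C\setminus\cR'$ to an entire function vanishing at infinity. This forces $\mu(\cR')=0$, a contradiction.

Fix such a $u$ with $|u-1|\le1/100$ on $\cR'$. By the Riemann--Lebesgue lemma there is $H_1$ such that $|u(s+it)|\le1/100$ for $s\in\cR'$ and $|t|\ge H_1$. Take the Bernstein polynomial
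\[
\Phi=\sum_{j=L}^{2L}\binom{2L}{j}u^j(1-u)^{2L-j}.
\]
Both estimates follow from $4\cdot\frac1{100}\cdot\frac{101}{100}<e^{-1}$. Let $\phi$ be the same polynomial in $\psi$, with convolution as the product. It involves only powers between $L$ and $2L$, which gives the support. Young's inequality gives $|\phi(x)|e^{-\beta x}\ll e^{-L}$.
\end{proof}

Fix an integer $C_1\ge(C_0+1)/(\sigma_1-\frac12)$, so that $C_1>2C_0+2$. For a large integer $L$ put
\[
P=e^L,\qquad Y=P^{C_1},\qquad Q=\exp(Y^2),\qquad V=P^{\kappa/20}.
\]
Let $n=n(L)\ge1$ be a given function with $n=P^{o(1)}$, and let
\[
y=(nL)^{2/(2\sigma_1-1)}=P^{o(1)}.
\]
A \emph{block at scale} $X>0$ is a set $\cB$ of at most $n$ indices such that
\[
d_k\ge Q^2X,\qquad|d_j-d_k|\notin[Q^{-2}X,Q^2X]\qquad(j,k\in\cB).
\]
All estimates as $L\to\infty$ will be uniform in $\cB$ and $X$. Put $\Delta=QX$.

Call $j,k\in\cB$ \emph{equivalent} if $|d_j-d_k|<Q^{-2}X$. This is an equivalence relation. We choose one of the numbers $d_k$ in each class, denote these representatives by $a$, and write $a(k)$ for the representative belonging to $k$. Let $\Sigma$ be the set of linear combinations of the numbers $d_k\log q$, $k\in\cB$, $q\le y$, with integer coefficients of modulus at most $Y^2$. Finally, let $w$ run over the elements of $\frac12\mathbb Z$ with $L-1<w<C_0L$, and divide $I_w=[w,w+1]$ into $\lceil P^\kappa\rceil$ equal cells.

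\begin{lemma}\label{lem:sel}
For large $L$ there are pairwise disjoint sets of primes $S_{a,w}$, each made up of $\lceil e^{(1-3\kappa)w}\rceil$ primes with logarithm in each cell of $I_w$, with the following property. Put $S_a=\bigcup_wS_{a,w}$, $S=\bigcup_aS_a$, and $\theta_p=a\log p$ for $p\in S_a$. Then
\begin{equation}\label{eq:diss}
\operatorname{dist}\Big(\sum_{p\in S}u_p\theta_p,\Sigma\Big)>2\Delta\qquad\text{for all non-zero }u\in\{0,\pm1,\pm2\}^S.
\end{equation}
\end{lemma}
\begin{proof}
We select the primes one at a time, in order of increasing $w$. When $S_{a,w}$ is being filled, the number of primes already selected is $m\ll ne^{(1-2\kappa)w}$. Suppose that there are $r$ primes $p\le Y$ whose addition to $S_a$ would violate \eqref{eq:diss}. For each of them, $2a\log p$ is within $4\Delta$ of an integer combination of at most $m+ny$ fixed numbers, with coefficients of modulus at most $2Y^2$. So each of the $2^r$ subset sums of these numbers $2a\log p$ is within $4Y\Delta$ of one of at most $(5Y^3)^{m+ny}$ points. By unique factorization and $\prod_{p\le Y}p\le4^Y$, the sums over different subsets differ by at least $a4^{-Y}>8Y\Delta$. Hence
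\[
r+m\ll(m+ny)L\le e^{(1-2\kappa)w}P^{o(1)}.
\]
Each cell contains the logarithms of $\gg e^{(1-\kappa)w}/L$ primes, so the selection can always continue.
\end{proof}

Fix these sets. All their elements lie in $[P/2,2P^{C_0}]\subset(y,Y]$. Call an integer $m\ne0$ \emph{bad} if, for some $a$ and $w$,
\[
\Big|\sum_{p\in S_{a,w}}e(m\log p)\Big|>P^{-\kappa/8}\,\#S_{a,w}.
\]
Call $t\in\mathbb R$ \emph{resonant} for $\cB$ if $t/2\pi$ is within $3V$ of a bad integer.

\begin{lemma}\label{lem:res}
Let $L$ be large. No integer with $|m|\le P^{\kappa/2}$ is bad. If $0\le r\le P^{1/2}$ is an integer and $U\ge Y^r$, then the resonant $t\in[0,U]$ have measure at most $UP^{-\kappa/6}e^{-r}$.
\end{lemma}
\begin{proof}
Let $F(m)$ be the average of $e(m\log p)$ over $S_{a,w}$. Replacing $\log p$ by the left end of its cell gives $F(m)\ll P^{-\kappa/2}$ for $0<|m|\le P^{\kappa/2}$. This proves the first assertion, and also the second one for $U<P^{\kappa/2}$.

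Let $U\ge P^{\kappa/2}$. Majorizing the interval $[-U,U]$ by a Fej\'er kernel bounds $\sum_{|m|\le U}|F(m)|^2$ by $O(U)$ times the proportion of pairs $p,p'\in S_{a,w}$ for which $\log(p/p')$ is within $1/U$ of an integer. That proportion is $O(U^{-1}+P^{-\kappa})=O(P^{-\kappa/2})$. There are $O(nL)$ pairs $(a,w)$, so there are $O(nLUP^{-\kappa/4})$ bad integers with $|m|\le U$.

For $r\ge1$ we apply the discrete mean value theorem to $F^r$. Since $\#S_{a,w}\ge P^{3/4}$, the number of bad integers with $|m|\le U$ is
\[
\ll nLUr(\log Y)(rP^{\kappa/4-3/4})^r\ll nL^2UrP^{-r/5}.
\]
In both cases we multiply by $O(V)$ to obtain the stated measure.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $L$ be large and let $a$ be a representative. Let $(t_j)$ be at most $n$ real numbers such that, for $j\ne k$, the difference $t_j-t_k$ has modulus at least $H_1$ and is within $1$ of a non-resonant number. Then, for every $k$ and every $x_0\in[0,L]$, there are $c_p\in\mathbb C$ with $|c_p|\le P^{-2\kappa}$ such that
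\[
\sum_{p\in S_a}c_pp^{-s-it_j}=\delta_{jk}e^{-x_0s}+O(1/P)\qquad\text{for all $j$ and all }s\in\cR'.
\]
\end{lemma}
\begin{proof}
Put $\psi(x)=\phi(x-x_0)e^{it_kx}$. This function is supported in $[L,C_0L]$, and by Lemma \ref{lem:Lap},
\begin{equation}\label{eq:cont}
\int\psi(x)e^{-(s+it_j)x}dx=\delta_{jk}e^{-x_0s}+O(1/P).
\end{equation}
Let $\cM$ be the set of integers within $V$ of some $t_j/2\pi$. Then $\#\cM\ll nV$, and no difference of two elements of $\cM$ is bad. For each $w$ we seek numbers
\[
\tilde c_p=\frac1{\#S_{a,w}}\sum_{m\in\cM}z_me(m\log p)\qquad(p\in S_{a,w})
\]
satisfying
\begin{equation}\label{eq:quad}
\sum_{p\in S_{a,w}}\tilde c_pe(-m\log p)=\int_{I_w}\psi(x)e(-mx)dx\qquad(m\in\cM).
\end{equation}
This linear system for $(z_m)$ has ones on the diagonal, and the moduli of the other entries in a row add up to $O(nVP^{-\kappa/8})=o(1)$. So it has a solution with $z_m\ll e^{\beta w}$. Hence $\tilde c_p\ll nVP^{-\kappa}e^{-2\kappa w}=o(P^{-2\kappa})$.

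Fix a smooth $\chi\ge0$ supported in $(0,1)$ with $\sum_{w\in\frac12\mathbb Z}\chi(x-w)=1$, and put $c_p=\chi(\log p-w)\tilde c_p$. In the Fourier series of $\chi(x-w)e^{-(s+it_j)x}$ on $I_w$, the coefficient of $e(-mx)$ is $O_A((1+|m-t_j/2\pi|)^{-A})$ for every $A$. The terms with $m\notin\cM$ therefore add up to $O(Y^{-3})$. Now \eqref{eq:quad} gives
\[
\sum_{p\in S_{a,w}}c_pp^{-s-it_j}=\int\chi(x-w)\psi(x)e^{-(s+it_j)x}dx+O(Y^{-2}).
\]
Summing over $w$ and using \eqref{eq:cont} proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We first treat one block on one short interval, in the notation of Section \ref{sec:dense}.

\begin{lemma}\label{lem:block}
Let $L$ be large, let $\cB$ be a block at scale $X$, and let $J=[\tau_0,\tau_0+1/X]$. Suppose that, for all distinct equivalent $j,k\in\cB$, the number $(d_j-d_k)\tau_0$ has modulus at least $H_1$ and is within $1$ of a non-resonant number. Then the set of $\tau\in J$ such that $t=d_k\tau$ satisfies \eqref{eq:head} for every $k\in\cB$ has measure at least $\exp(-P^{C_0})|J|$.
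\end{lemma}
\begin{proof}
Put $t_k=(d_k-a(k))\tau_0$. The function $g_k(s)-\cL_y(s+id_k\tau)$ is a linear combination, with bounded coefficients, of $O(y)$ functions $m^{-id_k\tau}e^{-x_0s}$, where $1\le m\le y$ and $0\le x_0\le L$. Apply Lemma \ref{lem:dense} in each class to each of these $e^{-x_0s}$, and add the results. We obtain trigonometric polynomials $c_p(\tau)$, $p\in S$, with
\[
\sum_{p\in S_{a(k)}}c_p(\tau)p^{-s-it_k}=g_k(s)-\cL_y(s+id_k\tau)+o(1)\qquad(k\in\cB,\ s\in\cR').
\]
The frequencies of $c_p$ lie in $\Omega=\{\pm d_k\log m:k\in\cB,\ m\le y\}$, and the moduli of its coefficients add up to at most $P^{-\kappa}$.

For $y<q\le Y$ let $\xi_{a,q}(\tau)=q^{-ia\tau}-c_q(\tau)$ if $q\in S_a$, and $\xi_{a,q}(\tau)=q^{-ia\tau}$ otherwise. On $J$ we have $d_k\tau=a(k)\tau+t_k+O(Q^{-2})$, and the higher prime powers above $y$ contribute $o(1)$. Hence
\begin{equation}\label{eq:xi}
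\cL_Y(s+id_k\tau)-g_k(s)=\sum_{y<q\le Y}\xi_{a(k),q}(\tau)q^{-s-it_k}+o(1).
\end{equation}
We average over $J$ against the Riesz product
\[
W(\tau)=\prod_{p\in S}\big(1+c_p(\tau)e^{i\theta_p\tau}+\overline{c_p(\tau)}e^{-i\theta_p\tau}\big),\qquad0\le W\le2^{\#S}.
\]
Denote the average over $J$ by $\langle\cdot\rangle$, and call a frequency $\lambda$ \emph{small} if $|\lambda|\le\Delta$. For other frequencies $\langle e^{i\lambda\tau}\rangle\ll1/Q$. The coefficients in the expansions below have total modulus $O(Y^22^Y)$, so only terms having a small frequency matter. Expand $W$ into $3^{\#S}$ products, indexed by $u\in\{0,\pm1\}^S$. A sum of at most $2\#S+4$ elements of $\Omega$ lies in $\Sigma$. By \eqref{eq:diss}, no product with $u\ne0$ has a small frequency, and so $\langle W\rangle=1+o(1)$.

We claim that, for every $a$,
\begin{equation}\label{eq:cov}
\sum_{\substack{y<q,q'\le Y\\q\ne q'}}\big|\langle W\xi_{a,q}\overline{\xi_{a,q'}}\rangle\big|\le P^{-\kappa/2}.
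\end{equation}
The product $\xi_{a,q}\overline{\xi_{a,q'}}$ has at most four parts. Multiplying one of them by one of the products in $W$ gives a \emph{term}
\[
\pm C(\tau)\prod_pp^{ib_p\tau},
\]
where $C$ is a product of some of the $c_p$ and $\overline{c_p}$. Each non-zero $b_p$ is, up to sign, a representative or a sum or difference of two representatives. Thus it is one of $O(n^2)$ numbers, and $|b_p|\ge Q\Delta$. The value $b_q=0$ can occur only if $q\in S_a$. In that case the factor belonging to $q$ is
\[
(1+c_qq^{ia\tau}+\overline{c_q}q^{-ia\tau})(q^{-ia\tau}-c_q)=(1-|c_q|^2)q^{-ia\tau}+\overline{c_q}q^{-2ia\tau}-c_q^2q^{ia\tau},
\]
so the terms with $b_q=0$ cancel. The same holds for $q'$. In every remaining term the set $A=\{p:b_p\ne0\}$ contains $q$ and $q'$, and $C$ has between $\#A-2$ and $\#A+2$ factors. The only term in which $C$ has no factor is $(q'/q)^{ia\tau}$, and its frequency is not small.

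Fix an integer $\ell$ with $\kappa(\ell-2)\ge2C_1+1$. For terms with $\#A\le\ell$ there are $P^{o(1)}$ choices of the tuple of non-zero $b_p$ and of a frequency of $C$. For each choice, Lemma \ref{lem:count} allows $P^{o(1)}$ sets $A$ that produce a small frequency. Each $A$ comes from $O_\ell(1)$ pairs $(q,q')$ and terms. So these terms contribute at most $P^{-\kappa+o(1)}$ to \eqref{eq:cov}.

For terms with $\#A>\ell$, fix $q$, $q'$ and one part of $\xi_{a,q}\overline{\xi_{a,q'}}$. At most one $u$ then produces a small frequency, because the difference of two such $u$ would violate \eqref{eq:diss}. These terms contribute at most $4Y^2P^{-\kappa(\ell-2)}\le4/P$. This proves \eqref{eq:cov}.

From \eqref{eq:Berg}, \eqref{eq:cov} and $|\xi_{a,q}|\le2$ we get
\[
\Big\langle W\sum_{k\in\cB}\Big\|\sum_{y<q\le Y}\xi_{a(k),q}\,q^{-s-it_k}\Big\|^2\Big\rangle\ll n(y^{1-2\sigma_1}+P^{-\kappa/2})=o(1).
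\]
By \eqref{eq:xi}, the set in the lemma carries all but $o(1)$ of the weight $W\,d\tau/|J|$. Its measure is therefore at least $2^{-\#S-1}|J|$, and $\#S=o(P^{C_0})$.
\end{proof}

Two very large parameters may have a small difference. The hypothesis of Lemma \ref{lem:block} for their block must then be arranged long before that block is reached. This is the purpose of condition (b) below.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $N(x)=\#\{k:d_k\le x\}$. The hypothesis gives $N(x)\le(\log x)^{o(1)}$, so we may take
\[
n(L)=1+N\big(\exp(2e^{3C_1^2L})\big).
\]
Let $L_0$ be a large integer and $L_m=C_1^mL_0$. Write $P_m,Y_m,Q_m,n_m$ for the corresponding quantities, so that $P_{m+1}=Y_m$. Multiplying all $d_k$ by a constant greater than $1$ does not affect joint universality and does not increase $N(x)$. We keep the function $n(L)$ and, using separation, assume that $d_1$ and all $d_{k+1}-d_k$ exceed $\exp(2Y_0^3)$.

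Choose a power of two $X_m$ with $Y_m^3\le\log X_m\le2Y_m^3$ such that $[Q_m^{-2}X_m,Q_m^2X_m]$ contains none of the numbers $d_k\le\exp(2Y_{m+1}^3)$ and none of their differences. This is possible, since only $O(n_m^2Y_m^2)=o(Y_m^3)$ powers of two are excluded. The sets
\[
\cB_m=\{k:X_m<d_k\le X_{m+1}\}\qquad(m\ge0)
\]
partition the indices. The set $\cB_m$ is a block at scale $X_m$ for $L=L_m$, and $d_k<\rho X_{m+1}$ for $k\in\cB_m$. Fix the primes of Lemma \ref{lem:sel} for every block. They do not depend on $\tau$.

Let $\mathcal Z_m$ be the set of $\tau$ for which at least one of the following holds:
\begin{enumerate}[(a)]
\item for some $k\in\cB_m$, \eqref{eq:tail} fails with $t=d_k\tau$ and $Y=Y_m$;
\item for some $m'>m$ and $j,k\in\cB_{m'}$ with $X_m<d_k-d_j\le X_{m+1}$, the number $(d_k-d_j)\tau$ is resonant for $\cB_{m'}$.
\end{enumerate}
Let $T\ge1$ be an integer. By Lemma \ref{lem:tail}, (a) holds on a proportion at most $n_m\exp(-P_m^{C_0+1})$ of $[T,2T]$. For (b) we use Lemma \ref{lem:res} with $U=2(d_k-d_j)T\ge\exp(Y_m^3)$. We take $r=\lfloor Y_m^{1/2}\rfloor$ if $\log Y_{m'}\le Y_m$, and $r=0$ otherwise. In both cases the proportion for one pair $j,k$ is $O(P_{m'}^{-\kappa/12}\exp(-Y_m^{1/2}))$. Since $\sum_{m'}n_{m'}^2P_{m'}^{-\kappa/12}\ll1$, we conclude that
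\[
|\mathcal Z_m\cap[T,2T]|\le T\exp(-5P_m^{C_0}).
\]
By Markov's inequality, all but $T\sum_m\exp(-P_m^{C_0})\le T/2$ of the intervals $\cE_0=[v,v+1]$, with integers $T\le v<2T$, satisfy
\begin{equation}\label{eq:Z}
|\mathcal Z_m\cap\cE_0|\le\exp(-4P_m^{C_0})\qquad\text{for all }m\ge0.
\end{equation}
It remains to show that each such interval meets $E_0$.

We construct sets $\cE_0\supset\cE_1\supset\cdots$, where $\cE_m$ is a union of closed dyadic intervals of length $1/X_m$ and $|\cE_m|\ge\exp(-P_m^{C_0})$. Given $\cE_m$, let $\cE_m'$ consist of those $\tau\in\cE_m\setminus\mathcal Z_m$ for which $t=d_k\tau$ satisfies \eqref{eq:head} with $Y=Y_m$ for all $k\in\cB_m$. Let $\cE_{m+1}$ be the union of the dyadic intervals of length $1/X_{m+1}$ that lie in $\cE_m$ and meet $\cE_m'$.

To bound its measure, let $j<k$ be equivalent indices in $\cB_m$. Then $X_l<d_k-d_j\le X_{l+1}$ for some $0\le l<m$. Every $\tau_0\in\cE_m\subset\cE_{l+1}$ is within $1/X_{l+1}$ of a point outside $\mathcal Z_l$. Hence $(d_k-d_j)\tau_0$ is within $1$ of a number that is not resonant for $\cB_m$, and it exceeds $X_0>H_1$. So Lemma \ref{lem:block} applies to every interval of $\cE_m$. With \eqref{eq:Z} it gives
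\[
|\cE_{m+1}|\ge|\cE_m'|\ge\exp(-2P_m^{C_0})-\exp(-4P_m^{C_0})\ge\exp(-P_{m+1}^{C_0}).
\]

By compactness there is $\tau\in\bigcap_m\cE_m$. If $k\in\cB_m$, choose $\tau'\in\cE_m'$ with $|\tau-\tau'|\le1/X_{m+1}$. Then $d_k\tau'$ satisfies \eqref{eq:head} and \eqref{eq:tail}, so it lies in $G_k$, and $|d_k\tau-d_k\tau'|\le\rho$. Thus $\tau\in E_0$.
\end{proof}

\section{Proof of Theorem \ref{th:ratio}}

The initial parameters, whose ratios need not be large, must be handled without disturbing the later ones. For this we use the theorem applied in \cite{P26}.

\begin{thm}[Emsalem, Waldschmidt]\label{th:Em}
Let $\mathcal V\subset\mathbb R$ be a $\mathbb Q$-vector space of dimension $m$. The finitely supported families $(b_p)$ in $\mathcal V$ with $\sum_pb_p\log p=0$ form a $\mathbb Q$-vector space of dimension at most $m(m-1)$.
\end{thm}
\begin{proof}
Express the $b_p$ in a basis of $\mathcal V$ and apply \cite[Corollary 11.10]{W}; see also \cite[Section 2]{P26}.
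\end{proof}

We write $\M$ for the mean value of an almost periodic function.

\begin{lemma}\label{lem:W}
For every $n\ge1$ there is a trigonometric polynomial $W\ge0$ with $\M(W)=1$ and the following properties.
\begin{enumerate}[(i)]
\item For large $T$, the integral of $W$ over the set of $\tau\in[T,2T]$ with $d_j\tau\in G_j$ for all $j\le n$ is at least $3T/4$.
\item If $d>d_n$ and $F\ge0$ is a trigonometric polynomial whose frequencies are logarithms of positive rationals, then $\M(W(\tau)F(d\tau))\le2\M(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the $\mathbb Q$-span of $d_1,\dots,d_n$, and put $\eta=(2n+1)^{-n(n+1)}$. Let $y$ now be a large number exceeding all primes that occur in the relations of Theorem \ref{th:Em} for $\mathcal V$, and put $\Gamma=\sum_{p\le y}\mathcal V\log p$. Apply Lemma \ref{lem:dense}, for an arbitrary one-element block with $t_1=0$ and $L$ large in terms of $y$ and $\eta$, to each term of $g_j(s)-\cL_y(s+id_j\tau)$. This gives $z>y$ and trigonometric polynomials $c_{j,p}$, with frequencies in $\Gamma$ and $|c_{j,p}|\le\eta$, such that
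\[
\Big\|\cL_y(s+id_j\tau)+\sum_{y<p\le z}c_{j,p}(\tau)p^{-s}-g_j(s)\Big\|\le\frac1y\qquad(j\le n,\ \tau\in\mathbb R).
\]
Put $c_{j,p}=0$ for $p>z$, and
\[
W(\tau)=\prod_{y<p\le z}\Big(1+2\Re\sum_{j\le n}c_{j,p}(\tau)p^{id_j\tau}\Big)\ge0.
\]
A sum $\sum_{p>y}b_p\log p$ with $b_p\in\mathcal V$ lies in $\Gamma$ only if all $b_p$ vanish. Hence $\M(W)=1$, and for fixed $j$ the functions $p^{-id_j\tau}-c_{j,p}(\tau)$, $p>y$, are orthogonal with respect to the weight $W$. By \eqref{eq:Berg}, it follows that $\M(W\|\cL_Y(s+id_j\tau)-g_j(s)\|^2)\to0$ as $y\to\infty$, uniformly in $Y\ge z$. We choose $y$ large, and then $Y$ large in terms of $\sup W$. Markov's inequality and Lemma \ref{lem:tail} give (i).

For (ii) write $W=\sum_bC_b(\tau)\prod_{y<p\le z}p^{ib_p\tau}$ with $b_p\in\{0,\pm d_1,\dots,\pm d_n\}$. The coefficient for $b=0$ is $1$. The others have frequencies in $\Gamma$ and modulus at most $\eta$. So each $b\ne0$ contributes at most $\eta\M(F)$, and it contributes nothing unless
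\[
\sum_{y<p\le z}b_p\log p\in\Gamma+\sum_p\mathbb Zd\log p.
\]
If $d\in\mathcal V$, this forces $b_p\in\mathbb Zd$, and so $b=0$. If $d\notin\mathcal V$, then $b$ is the image of a relation for $\mathcal V\oplus\mathbb Qd$ under a fixed linear map, namely projection to $\mathcal V$ and restriction to $y<p\le z$. By Theorem \ref{th:Em} these $b$ lie in a space of dimension at most $n(n+1)$. Its elements are determined by their entries at a suitable set of at most $n(n+1)$ primes. Thus at most $1/\eta$ vectors $b$ contribute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ratio}]
Put $c=(2\sigma_1-1)/4$, let $N$ run over powers of two, and define
\[
D_N(s)=\sum_{N<m\le2N}m^{-s},\qquad B_N=\{t:\|D_N(s+it)\|>N^{-c}\}.
\]
On any interval $I$ with $|I|\ge N/8$, the average of $\iint_{\cR'}|D_N(s+it)|^2$ is $O(N^{-4c})$. Hence
\begin{equation}\label{eq:BN}
|B_N\cap I|\ll N^{-c}|I|\qquad(|I|\ge N/8).
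\end{equation}
For $U/2\le t\le3U$ and $4U<N\le8U$ we have $\zeta(s+it)=\sum_{m\le N}m^{-s-it}+O(U^{-1/2})$ on $\cR$, by \cite[Theorem 4.11]{T}. Let $N_0$ be a large power of two and let $U$ be large in terms of $N_0$. It follows that $t\in[U/2,3U]$ belongs to $G_k$ provided that
\begin{equation}\label{eq:ab}
\Big\|\sum_{m\le N_0}m^{-s-it}-e^{g_k(s)}\Big\|\le\frac\eps8\qquad\text{and}\qquad t\notin B_N\quad(N_0\le N\le8U).
\end{equation}

By Theorem \ref{th:A} for one shift, there is $\delta\in(0,1)$ such that, for every $k$, the set of $t$ with $\|\zeta(s+it)-e^{g_k(s)}\|<\eps/32$ has lower density greater than $5\delta$. If $N_0$ is large in terms of $\delta$, then \eqref{eq:BN} shows that the norm in \eqref{eq:ab} is at most $\eps/16$ on a proportion at least $4\delta$ of $[U,2U]$, for arbitrarily large $U$. Compose this norm with a continuous function with values in $[0,1]$ that equals $1$ on $[0,\eps/16]$ and $0$ beyond $\eps/8$. The result is uniformly almost periodic, with mean at least $4\delta$. So there is $H_0$ such that the first condition in \eqref{eq:ab} holds on a proportion at least $2\delta$ of every interval of length at least $H_0$.

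Put $R=\max(2,2H_0/\rho,\delta^{-2/c})$. Let $\lambda_k$ be the integral power of two with $\rho/2<\lambda_kd_k\le\rho$. Choose $n$ so that $\lambda_n\le1$ and $\lambda_k/\lambda_{k+1}\ge R$ for $k\ge n$, and take $W$ from Lemma \ref{lem:W}. The implied constants below do not depend on $N_0$, $R$, $n$ or $W$.

Let $j(N)$ be the least integer with $R^{j(N)}\ge2N/\rho$, and let $T$ be large. Call a pair $(k,N)$ \emph{long} if $n<k<n+j(N)$ and $N_0\le N\le8d_kT$. Each $N$ occurs in $O(\log N)$ long pairs. The trigonometric polynomial
\[
F_{k,N}(t)=\frac1{\lambda_n}\int_{-\lambda_n}^{\lambda_n}\Big(\iint_{\cR'}|D_N(s+it+id_ku)|^2\Big)du
\]
is non-negative and has average $O(N^{-4c})$ on every interval of length at least $N/8$. Use Lemma \ref{lem:W}(ii) for $N\le N_1$, bound $W$ by its supremum for $N>N_1$, and let $N_1\to\infty$. This gives
\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}W(\tau)\sum_{(k,N)\text{ long}}N^{3c}F_{k,N}(d_k\tau)\,d\tau\ll\sum_{N\ge N_0}N^{-c}\log N.
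\]
The left side is less than $1/4$ if $N_0$ was chosen large. By Lemma \ref{lem:W}(i), there is a set of $\tau_0\in[T,2T]$, of measure at least $T/(2\sup W)$, on which $d_j\tau_0\in G_j$ for all $j\le n$ and $F_{k,N}(d_k\tau_0)\le N^{-3c}$ for all long pairs. It suffices to show that a closed dyadic interval $\cE_n$ of length $\lambda_n$ containing such a $\tau_0$ meets $E_0$.

For $k>n$ let $\cE_k$ be the union of the closed dyadic intervals of length $\lambda_k$ in $\cE_{k-1}$ that contain some $\tau$ for which $t=d_k\tau$ satisfies \eqref{eq:ab} with $U=d_kT$. Then $\bigcap_k\cE_k\subset E_0$. We prove by induction that $|\cE_k|\ge\delta|\cE_{k-1}|$.

Since $d_k\lambda_{k-1}\ge H_0$, the first condition in \eqref{eq:ab} holds on a subset of $\cE_{k-1}$ of measure at least $2\delta|\cE_{k-1}|$. Given $N_0\le N\le8d_kT$, put $l=\max(n,k-j(N))$. Then
\[
|\{\tau\in\cE_l:d_k\tau\in B_N\}|\ll N^{-c}|\cE_l|.
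\]
Indeed, for a long pair this follows from the bound for $F_{k,N}(d_k\tau_0)$. Otherwise $d_k\lambda_l\ge N$, and \eqref{eq:BN} applies on each interval of $\cE_l$. By the induction hypothesis and the choice of $R$,
\[
|\cE_l|\le\delta^{1-j(N)}|\cE_{k-1}|\le(2N/\rho)^{c/2}|\cE_{k-1}|.
\]
Summing over $N$, we see that the second condition in \eqref{eq:ab} removes measure $O(N_0^{-c/2}|\cE_{k-1}|)$. For large $N_0$ this is at most $\delta|\cE_{k-1}|$. Hence the nested compact sets $\cE_k$ are non-empty, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{th:neg}}

We use only real constant functions $f_k$ and sets $K$ symmetric about the real axis, so we may again assume that $d_k>0$.

\begin{proof}[Proof of (i)]
Let $K$ be the disc $|s-\frac34|\le\frac18$, let $\eps=\frac12$, and let the $f_k$ be positive integers. If $|t-t'|\le\frac18$, then $\zeta(s+it)$ and $\zeta(s+it')$ cannot approximate different integers on $K$. Thus, if $(d_k)$ is not separated, the sequence $(f_k)=(1,2,1,2,\dots)$ gives $E=\emptyset$.

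Suppose next that $d_k\le C^k$ for infinitely many $k$, and fix an integer $M>\max(C,1)$. By the same observation, the numbers $\tau\in[-r,r]$ realize at most $16rd_k+1$ strings $(f_1,\dots,f_k)\in\{1,\dots,M\}^k$. For given $k_0$ and $r$, this is less than $M^{k-k_0}$ for a suitable $k>k_0$. So every finite string has an extension that is realized by no $\tau\in[-r,r]$. Extending successively for $r=1,2,\dots$ gives $E=\emptyset$.
\end{proof}

\begin{proof}[Proof of (ii)]
Choose $A\ge1$ with $\log\omega_k\le k^A$ for infinitely many $k$. Put $\sigma=1-1/(100A)$, $K=\{\sigma\}$ and $\eps=1/10$. Let $\eta_j=\pm1$ be the Rudin--Shapiro signs \cite{R}, for which $\sum_{j\le n}\eta_jz^j\ll\sqrt n$ uniformly for $|z|=1$. Each $f_k$ will be $e$ or $1/e$, so $0\notin E$ because $\zeta(\sigma)<0$. Since $E=-E$, it is enough to extend any initial segment $(d_k,f_k)_{k\le k_0}$ so as to exclude all $\tau\in[1/r,r]$, for a given $r\ge1$.

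Take a large $k_1$ with $\log\omega_{k_1}\le k_1^A$, and put
\[
n=\lfloor(k_1-k_0)/2\rfloor,\qquad N=\lceil\exp(k_1^A)\rceil,\qquad U=2rn^2N,\qquad Z=(\log U)^{40}.
\]
We append the parameters $N,2N,\dots,nN$ and $N',2N',\dots,nN'$, where the integer $N'\in(nN,2nN]$ is chosen below. To $jN$ and $jN'$ we assign the constant function $e^{\eta_j}$. The sequence remains increasing and satisfies $d_k\ge\omega_k$.

By Theorem \ref{th:GS} with $\sigma_0=9/10$, we have
\begin{equation}\label{eq:short}
\log|\zeta(\sigma+it)|=\Re\cL_Z(\sigma+it)+o(1)
\end{equation}
for $t\in[0,U]$ outside a union $\mathcal X$ of at most $N^{1/3}$ intervals of length $N^{o(1)}$. Those $\tau\in[1/r,r]$ with $jN\tau\in\mathcal X$ for some $j\le n$ lie in at most $nN^{1/3}$ subintervals $I$ of length at most $N^{-1+o(1)}$. Given such an $I$, an index $j\le n$ and one interval of $\mathcal X$, the set $jN'I$ meets that interval for at most $N^{o(1)}$ integers $N'\le2nN$. This excludes at most $N^{2/3+o(1)}$ values of $N'$ in all, and we choose any other.

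Now, for every $\tau\in[1/r,r]$, one of the numbers $t=N\tau$, $t=N'\tau$ satisfies $jt\notin\mathcal X$ for all $j\le n$. Since $Z^{1-\sigma}\ll n^{2/5}$, it follows from \eqref{eq:short} that
\[
\sum_{j\le n}\eta_j\log|\zeta(\sigma+ijt)|=O(\sqrt n\,\cL_Z(\sigma))+o(n)=O(n^{9/10})+o(n)=o(n).
\]
If $\tau$ belonged to $E$, every term on the left would exceed $1/2$. This is impossible for large $k_1$.
\end{proof}

\end{document}
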